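\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Classification of actions of locally compact amenable groups into the normalizers of full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to cocycle conjugacy, all continuous actions of second countable locally compact amenable groups into the normalizer of the full group of an ergodic transformation. No outerness is assumed, and the transformation may be of any type. The two invariants which suffice for discrete groups are incomplete even for flows, and we replace them by a sequence of scaled extensions of the associated flow. We also show that amenability cannot be dropped, whatever the type and the module.
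\end{abstract}

\section{Introduction}

Let $T$ be an ergodic transformation of a Lebesgue space, $[T]$ its full group, and $N[T]$ the normalizer of $[T]$. In this article we classify continuous actions of locally compact amenable groups into $N[T]$. Such actions induce actions on the Krieger factor of $T$ which preserve its Cartan subalgebra, and their theory has grown side by side with that of group actions on injective factors. For the hyperfinite II$_1$ factor, flows with full Connes spectrum were recently classified by Houdayer and Marrakchi \cite{HM}, and strictly outer actions of amenable groups with a compact open subgroup by Nishihara \cite{Ni}.

In ergodic theory the discrete amenable case is settled. After the work of Connes and Krieger \cite{CK} on single automorphisms, Bezuglyi and Golodets classified actions of countable amenable groups type by type (see \cite{BG87}, \cite{BG89}), and Masuda \cite{M} found a proof which handles all types at once. By \cite[Theorem 2.4]{M}, an action $\alpha$ of such a group is determined up to strong cocycle conjugacy by its inner part $N_\alpha$ and its module $\md(\alpha)$. For nondiscrete groups, Golodets and Sinel'shchikov \cite{GS87} treated strictly outer actions of unimodular amenable groups in type II. Their method led to the classification of cocycles with locally compact range by Mackey actions \cite{BG91}, \cite{GS94}. That theory is adapted to actions which are free on the space of $T$-orbits, and we do not claim uniqueness in the free case as new.

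A general continuous action is far from free. The group of elements which move a point $x$ inside its own $T$-orbit need not be closed. It may also depend on $x$, although it is constant along the orbits of the ergodic transformation $T$. As a consequence, the theorem for discrete groups is false for $\R$: there is a continuum of pairwise non cocycle conjugate flows with trivial inner part and trivial module. Our main result, Theorem \ref{thm:main}, gives a complete invariant for \emph{all} continuous actions of second countable locally compact amenable groups. For discrete groups it reduces to $(N_\alpha,\md(\alpha))$. Our second result, Theorem \ref{thm:regular}, concerns arbitrary groups and a class of actions which contains all actions of countable groups. It says that in this class the pair $(N_\alpha,\md(\alpha))$ determines $\alpha$ if and only if $G/N_\alpha$ is amenable. We do not determine the range of the new invariant outside this class.

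The proof uses neither a Rohlin type theorem for the group nor cohomology vanishing. We attach to each transversal of the action a measure, its type, and show that transversals of the same type are arbitrarily small perturbations of each other. This is modelled on the comparison of normal states by Haagerup and St\o rmer \cite{HS}. We then build one labelled Bratteli diagram for two actions simultaneously, in the spirit of Krieger's arrays \cite{Kr} and Elliott's intertwining \cite{El}. For nonamenable groups we adapt a construction of Brothier and Vaes \cite[Theorem B]{BV}, made for countable groups acting on the hyperfinite II$_1$ factor, and we use Popa's spectral gap argument \cite{Po}.

The plan is the following. In \S\ref{sec:pre} we define the invariant and state the results. The comparison theorem is proved in \S\ref{sec:comp}. In \S\ref{sec:rec} we study recurrence and hyperfiniteness of transversals. The classification is carried out in \S\ref{sec:class}, and nonamenable groups are treated in \S\ref{sec:nonamen}.

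\section{Preliminaries}\label{sec:pre}

\subsection{Full groups and actions into their normalizers}\label{subsec:full}

Let $T$ be an ergodic nonsingular transformation of a nonatomic Lebesgue space $(X,\mu)$. In type II$_1$ we take $\mu$ to be the invariant probability measure. The group $N[T]$ carries its usual Polish topology, the $u$-topology of \cite[\S 2.1]{M}. On $\tilde X=X\times\R$ with the measure $m=\mu\times e^u\,du$, put
\[
\tilde R(x,u)=\Bigl(Rx,\,u-\log\frac{d(\mu\circ R)}{d\mu}(x)\Bigr),\qquad F_t(x,u)=(x,u+t).
\]
Then $\tilde R$ preserves $m$, and $F_t$ multiplies $m$ by $e^t$. Let $(Y,F)$ be the associated flow, that is, the flow induced on the space of ergodic components of $\tilde T$. Each $R\in N[T]$ induces an element $\md(R)$ of the centralizer $\Aut_F(Y)$. One has $\Ker(\md)=\overline{[T]}$. The image of $\md$ is trivial in type II$_1$ and is $\Aut_F(Y)$ otherwise \cite{Ha}.

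Throughout, $G$ is a second countable locally compact group.

\begin{df}
An action of $G$ into $N[T]$ is a continuous homomorphism $\alpha:G\to N[T]$. We put $N_\alpha=\{g\in G\mid\alpha_g\in[T]\}$. Two actions $\alpha,\beta$ are cocycle conjugate if there is $\theta\in N[T]$ such that $v(g):=\theta\beta_g\theta^{-1}\alpha_g^{-1}\in[T]$ for all $g\in G$. They are strongly cocycle conjugate if $\theta$ can be taken in $\overline{[T]}$.
\end{df}

The map $v$ is a Borel 1-cocycle. It is continuous for the uniform topology, since $g\mapsto(v(g),g)$ is a Borel homomorphism into the Polish group $[T]\rtimes_\alpha G$.

Put $\Gamma=G\times\R$, acting on $\tilde X$ by $\tilde\alpha_gF_t$. By \cite[Appendix B]{Zi}, we may take the actions of $G$ on $X$ and of $\Gamma$ on $\tilde X$ to be Borel actions compatible with the projection. We also need the orbit relations to be normalized at every point (compare \cite{GS89}). Suppose that a nonsingular countable Borel equivalence relation $\cR$, generated by a group $\{T_j\}$, is normalized modulo null sets by each $\gamma\in\Gamma$. Define its \emph{regularization} by
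\[
x\sim y\iff(\gamma x,\gamma y)\in\cR\ \text{ for almost every }\gamma .
\]
This relation is Borel and $\Gamma$-invariant. Its classes are countable, because the sets $\{(\gamma,j)\mid\gamma y=T_j\gamma x\}$, $y\sim x$, are disjoint and of positive measure. By Fubini's theorem, almost every point has the same class for $\sim$ as for $\cR$.

From now on $\sim$ denotes the regularized orbit relation of $\tilde T$, and the orbit relation of $T$ is regularized likewise. We freely discard null sets which are invariant under $\Gamma$ and $\sim$. In particular, each class in $\tilde X$ projects bijectively onto a class in $X$. All selections below are made from Borel sets with countable or $\sigma$-compact sections, so they can be made Borel.

\subsection{The invariant}

For $x\in\tilde X$, let $\Gamma_x$ be the stabilizer of $x$, and put
\[
H_x=\{\gamma\in\Gamma\mid\gamma x\sim x\}.
\]
If $y\sim x$, then $\Gamma_xy$ is countable, so $\Gamma_x\cap\Gamma_y$ is open in $\Gamma_x$ by Baire's theorem. Hence $H_x$ is a second countable locally compact group with $\Gamma_x$ as an open subgroup. Moreover $H_y=H_x$ and $H_{\gamma x}=\gamma H_x\gamma^{-1}$ as topological groups.

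For the same reason, the identity component of the stabilizer in $G$ of a point of $X$ is a $T$-invariant Borel function. So it is almost everywhere equal to a fixed group $L_\alpha$, which must be the identity component of $\Ker\alpha$. This group is a cocycle conjugacy invariant, since a connected group with countable orbits acts trivially. \emph{We define all other invariants after replacing $G$ by $G/L_\alpha$.} Then $H_x$ is totally disconnected.

Let $\cC_x$ be the countable set of nonempty compact open subsets of $H_x$. We regard it as a subset of the space $\mathcal K(\Gamma)$ of compact subsets of $\Gamma$. For $n\geq0$ put
\[
X_n=\{(x,k_1,\dots,k_n)\mid x\in\tilde X,\ k_i\in\cC_x\}.
\]
This set is Borel. Indeed, a nonempty compact set $k$ lies in $\cC_x$ exactly when $kx$ is a finite subset of the class of $x$ and $k(\Gamma_x\cap U)\subset k$ for some neighbourhood $U$ of $1$. We give $X_n$ the measure $m_n$ obtained from $m$ and counting measure. The group $\Gamma$ acts on $X_n$, conjugating the $k_i$. Two points of $X_n$ are $\sim$-equivalent if their first entries are equivalent and their other entries coincide. This relation preserves $m_n$.

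Let $\pi:X_n\to Y_n$ be the ergodic decomposition of $\sim$. Thus $Y_0=Y$, and $\Gamma$ acts on it by $\md(\alpha_g)F_t$. We realize $Y_n$ as a compact metrizable $\Gamma$-space, with $\pi$ equivariant and constant on classes. The \emph{coordinates} $k_i$ descend to maps $Y_n\to\mathcal K(\Gamma)$. Each map $p:\{1,\dots,l\}\to\{1,\dots,n\}$, $l\geq0$, defines a \emph{selection map}
\[
p:X_n\to X_l,\qquad p(x,k_1,\dots,k_n)=(x,k_{p(1)},\dots,k_{p(l)}),
\]
which descends to $p:Y_n\to Y_l$.

Let $n\geq1$. A \emph{transversal} is a Borel map $\xi:\Omega\to X_n$, defined on a standard Borel space, such that the preimage of each $\Gamma$-orbit is countable. By \cite{Ke} there are transversals meeting every orbit.

A transversal carries a canonical measure. For $z=(x,k_1,\dots,k_n)$, let $\lambda_z$ be the left Haar measure of $H_x$ with $\lambda_z(k_1)=1$. The stabilizer $\Gamma_z$ is open in $H_x$. The fibre over $z$ of the map $(\gamma,\omega)\mapsto\gamma\xi(\omega)$ is a countable union of sets $\gamma\Gamma_{\xi(\omega)}\times\{\omega\}$. On each of them put the left translate of $\lambda_{\xi(\omega)}$ by $\gamma$, and call the resulting measure $\lambda^z_\xi$. Then $\int\lambda_\xi^z\,dm_n(z)$ is a $\sigma$-finite measure on $\Gamma\times\Omega$, and left translation by $(g,t)$ multiplies it by $e^t$. By the uniqueness of Haar measure, there is a unique $\sigma$-finite measure $P_\xi$ on $\Omega$ with
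\begin{equation}\label{eq:P}
\int\lambda_\xi^z\,dm_n(z)=\chi(\gamma)\,d_r\gamma\times P_\xi,\qquad\chi(g,t)=e^t\Delta_G(g).
\end{equation}
Here $d_r\gamma$ is a fixed right Haar measure and $\Delta_G$ is the modular function. The \emph{type} of $\xi$ is the measure $\tau(\xi)=(\pi\circ\xi)_*P_\xi$ on $Y_n$. It may be singular, but it vanishes on $\Gamma$-invariant null sets. The \emph{scale} $\Sigma_n$ is the set of all finite measures on $Y_n$ which are types.

\begin{df}
We write $\Inv(\alpha)$ for the system of $\Gamma$-spaces $Y_n$, together with their coordinates, selection maps and scales. Suppose $L_\alpha=L_\beta$. An isomorphism $\Phi:\Inv(\alpha)\to\Inv(\beta)$ is a sequence of equivariant nonsingular isomorphisms $\Phi_n:Y_n^\alpha\to Y_n^\beta$, $n\geq0$, which preserve the coordinates, commute with the selection maps, and carry $\Sigma_n^\alpha$ onto $\Sigma_n^\beta$.
\end{df}

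Fix a proper left invariant metric on $\Gamma$, and let $|\gamma|$ be the distance from $\gamma$ to $1$. For a transversal $\xi$, a \emph{label} from $\omega$ to $\omega'$ is an element $\gamma$ with $\gamma\xi(\omega)\sim\xi(\omega')$. Let $d(\omega,\omega')\in[0,\infty]$ be the infimum of $|\gamma|$ over all labels. This is a pseudometric. A set is \emph{separated} if the distances between its distinct points are bounded below by a positive constant.

\begin{df}
$(1)$ An action is recurrent if, for every transversal $\xi$, every separated Borel set is $P_\xi$-null.\\
$(2)$ An action $\alpha$ is regular if $N_\alpha$ is closed and $H_x=N_\alpha\times\{0\}$ almost everywhere.\\
$(3)$ An action $\alpha$ satisfies condition {\rm(A)} if there is a closed normal subgroup $N$ such that $L_\alpha\subset N\subset N_\alpha$ and $G/N$ is amenable.
\end{df}

Every action of an amenable group satisfies (A). Every action of a countable group is regular, because the set of points which $\alpha_g$ moves inside their own orbit is $T$-invariant.

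\subsection{Main results}

\begin{thm}\label{thm:main}
Let $T$ be an ergodic transformation, $G$ a second countable locally compact group, and $\alpha,\beta$ actions of $G$ into $N[T]$. Assume that $G$ is amenable, or more generally that $\alpha$ and $\beta$ satisfy {\rm(A)}. Then $\alpha$ and $\beta$ are strongly cocycle conjugate if and only if $L_\alpha=L_\beta$ and there is an isomorphism $\Phi:\Inv(\alpha)\to\Inv(\beta)$ with $\Phi_0=\id$. If both actions are recurrent, the condition on the scales holds automatically.
\end{thm}

Let $\alpha\times\id$ be the product of $\alpha$ with the trivial action on the measure preserving dyadic odometer $T_0$. By the theorems of Dye and Krieger, we may regard it as an action into $N[T]$ with the same module.

\begin{cor}\label{cor:main}
Let $\alpha$ and $\beta$ satisfy {\rm(A)}.\\
$(1)$ They are cocycle conjugate if and only if $L_\alpha=L_\beta$ and there is an isomorphism $\Phi:\Inv(\alpha)\to\Inv(\beta)$ with $\Phi_0\in\md(N[T])$.\\
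$(2)$ The action $\alpha\times\id$ is recurrent, and $\alpha$ is strongly cocycle conjugate to it if and only if $\alpha$ is recurrent.
\end{cor}

Thus the spaces $Y_n$ without their scales classify actions up to taking the product with $\id$. For regular actions we have the following dichotomy. Its first part contains \cite[Theorem 2.4]{M}.

\begin{thm}\label{thm:regular}
Let $N$ be a closed normal subgroup of $G$, and $\rho:G/N\to\md(N[T])\subset\Aut_F(Y)$ a continuous homomorphism. Let $\mathcal A$ be the set of regular actions $\alpha$ with $N_\alpha=N$ and $\md(\alpha_g)=\rho(gN)$.\\
$(1)$ If $G/N$ is amenable, then $\mathcal A$ is exactly one strong cocycle conjugacy class.\\
$(2)$ If $G/N$ is not amenable, then $\mathcal A$ contains actions $\alpha^\Lambda$, indexed by the nontrivial countable torsion free abelian groups $\Lambda$, such that $\alpha^\Lambda$ and $\alpha^{\Lambda'}$ are cocycle conjugate only if $\Lambda\cong\Lambda'$. In particular $\mathcal A$ meets a continuum of cocycle conjugacy classes.
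\end{thm}

The following flows show that both new parts of the invariant are needed.

\medskip\noindent
\textbf{Examples.} (1) Let $\mathbb K\subset\R$ be a countable field. The maps $(p,v)\mapsto(ap+q,av)$, with $a,q\in\mathbb K$ and $a>0$, act on $\R\times(0,\infty)$ as left translations by a dense solvable subgroup of the $ax+b$ group. They generate the ergodic hyperfinite relation of type II$_\infty$. The flow $\alpha_t(p,v)=(p+tv,v)$ commutes with them and preserves the invariant measure $v^{-2}dp\,dv$. Over the point $(p,v)$ we have $H_x=v^{-1}\mathbb K\times\{0\}$. Hence $N_\alpha$ and $\md(\alpha)$ are trivial. But $\mathbb K$ is the ring of multipliers of $v^{-1}\mathbb K$, so different fields give flows which are not cocycle conjugate (see Lemma \ref{lem:equiv}).

(2) Let $T$ be an irrational rotation, and $\alpha$ the rotation flow on the circle. Then $\alpha$ and $\alpha\times\id$ have the same groups $H_x$ and the same spaces $Y_n$. They are not cocycle conjugate, since only $\alpha$ is transitive. So they differ in their scales.

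\section{Comparison of transversals}\label{sec:comp}

\begin{lem}\label{lem:basic}
Let $\xi:\Omega\to X_n$ be a transversal.\\
$(1)$ $P_\xi(A)=0$ if and only if $\Gamma\xi(A)$ is null. The construction of $P_\xi$ commutes with restrictions and countable disjoint unions.\\
$(2)$ If $\epsilon:\Omega\to\Gamma$ is Borel and $\xi'(\omega)\sim\epsilon(\omega)\xi(\omega)$, then $P_{\xi'}=\chi(\epsilon)P_\xi$.\\
$(3)$ Let $\gamma\in\Gamma$, and let $p:X_n\to X_l$, $l\geq1$, be a selection map. Then $\tau(\gamma p\xi)$ is obtained from $\tau(\xi)$ by a formula involving only $\gamma$, $p$ and the coordinates.\\
$(4)$ If $P_\xi$ is finite and $\epsilon_j\to1$ uniformly, then $\tau(\epsilon_j\xi)\to\tau(\xi)$ weakly.
\end{lem}
\pf (1) is clear from \eqref{eq:P}.

(2) If $\xi'=\epsilon\xi$, the map $(\gamma,\omega)\mapsto(\gamma\epsilon(\omega),\omega)$ carries $\lambda^z_{\xi'}$ to $\lambda^z_\xi$. So the claim follows from \eqref{eq:P} and the right invariance of $d_r\gamma$. It remains to treat the case $\xi'\sim\xi$. Let $\{T_j\}$ be a group generating $\sim$ on $X_n$. Partition $\Gamma\times\Omega$ into Borel sets on each of which $\gamma\xi'(\omega)=T_j\gamma\xi(\omega)$ for a fixed $j$. On such a set $\lambda^z_\xi=\lambda^{T_jz}_{\xi'}$, because $\lambda_{\xi(\omega)}=\lambda_{\xi'(\omega)}$. Since $T_j$ preserves $m_n$, we get $P_{\xi'}=P_\xi$.

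(3) A fibre for $p\xi$ is a disjoint union of fibres for $\xi$, with Haar measure renormalized. Hence $P_{p\xi}=\lambda_\xi(k_{p(1)})^{-1}P_\xi$. The number $\lambda_z(k_i)$ depends only on the sets $k_1$ and $k_i$: it is the ratio of the numbers of left cosets of $\{h\mid k_1h=k_1,\ k_ih=k_i\}$ in $k_i$ and in $k_1$. Now apply (2).

(4) This follows from (2) and the continuity of the action on $Y_n$. \qed

By (2), the countable equivalence relation $\{d<\infty\}$ is nonsingular for $P_\xi$. Its Radon--Nikodym cocycle is $\delta(\omega,\omega')=\chi(\gamma)$, for any label $\gamma$ from $\omega$ to $\omega'$. Thus
\begin{equation}\label{eq:mt}
\int\sum_{\omega'}f(\omega,\omega')\delta(\omega,\omega')\,dP_\xi(\omega)=\int\sum_\omega f(\omega,\omega')\,dP_\xi(\omega')
\end{equation}
for $f\geq0$, and $\delta^{\pm1}$ is bounded where $d$ is bounded.

\begin{lem}\label{lem:cut}
Let $D$ be a Borel subset of a transversal, and $s>0$.\\
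$(1)$ Let $\phi$ be a Borel injection on $D$ with $d(\omega,\phi\omega)<\infty$. Then $D$ has a countable Borel partition such that, on each piece, there is $s'>0$ for which $d(\omega,\omega_1)<s'$ implies $d(\phi\omega,\phi\omega_1)<s$.\\
$(2)$ Suppose that all separated Borel subsets of $D$ are null, and let $M$ be a power of $2$. Then a conull subset of $D$ has a Borel equivalence relation whose classes have $M$ points and diameter less than $s$.
\end{lem}
\pf (1) Choose labels $g(\omega)$ from $\omega$ to $\phi\omega$. If $h$ is a label from $\omega$ to $\omega_1$, then $g(\omega_1)hg(\omega)^{-1}$ is a label between their images. Each $g_0\in\Gamma$ has a neighbourhood $U$ such that $UhU^{-1}$ lies in the open ball of radius $s$ for all small $h$. Cover $\Gamma$ by countably many such $U$.

(2) Take a maximal Borel matching in the graph of pairs of distinct points at distance less than $s'$. The unmatched points form a separated set, so they are negligible. Repeat this on a fundamental domain of the matching, $\log_2M$ times in all, with $s'$ small. \qed

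We call $\xi'$ an \emph{$r$-perturbation} of $\xi$ if, after conull subsets of their domains have been identified by a Borel bijection, $\xi'\sim\epsilon\xi$ for a Borel map $\epsilon$ with $|\epsilon|\leq r$.

\begin{thm}\label{thm:comp}
Let $\xi:\Omega\to X_n$ and $\xi':\Omega'\to X_n$ be transversals of the same finite type. Then $\xi'$ is an $r$-perturbation of $\xi$ for every $r>0$.
\end{thm}
\pf We work in the transversal $\Omega\sqcup\Omega'$, with its finite measure $P$. It suffices to find, for each $0<r\leq1$, a bijection $\Omega\to\Omega'$ modulo null sets which moves points by at most $2r$. By a \emph{kernel} we mean a Borel function $W\geq0$ on $(\Omega\times\Omega')\cap\{d<\infty\}$, almost all of whose row sums and column sums equal $1$.

\smallskip\noindent
\emph{Step 1. For every $r>0$ there is a kernel supported in $\{d\leq r\}$.}
Take a continuous $h\geq0$ supported in $\{|u|<r/2\}$ with $\int h\,d_ru=1$. Consider the measures $h(u)\chi(u)d_ru\times P$ on $\Gamma\times\Omega$ and on $\Gamma\times\Omega'$. By \eqref{eq:P}, their images in $X_n$ have densities $f,f'$ with respect to $m_n$. Their images in $Y_n$ coincide, because $\tau(\xi)=\tau(\xi')$.

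For $j=1,2,\dots$ in turn, match the mass $\min(f,f'\circ T_j)$ along $T_j$, and subtract it from $f$ and $f'$. The remainders have equal integrals over each $\sim$-invariant set, and their supports have disjoint saturations. So they vanish. Lifting this matching, we obtain a coupling $\kappa$ of the two original measures which is concentrated on $\{u\xi(\omega)\sim u'\xi'(\omega')\}$. On this set $u'^{-1}u$ is a label from $\omega$ to $\omega'$. Hence $d\leq r$ and $\delta=\chi(u)/\chi(u')$ there.

The image of $\chi(u)^{-1}\kappa$ in $\Omega\times\Omega'$ has first marginal $P$. So it has a density $W$, with row sums $1$, with respect to $P$ and counting measure. Its product with $\delta$ is the image of $\chi(u')^{-1}\kappa$, whose second marginal is $P$. By \eqref{eq:mt}, the column sums of $W$ equal $1$.

\smallskip\noindent
\emph{Step 2. The discrete part.}
Let $I\subset\Omega\sqcup\Omega'$ be a countable union of separated Borel sets of the largest possible measure. By Lemma \ref{lem:cut}(1), applied to inverses of partial bijections, $I$ is invariant under $\{d<\infty\}$ modulo null sets. So we may treat $I$ and its complement separately.

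Let $D$ be separated with constant $s$. Each point is at distance less than $s/2$ from at most one point of $D$. By \eqref{eq:mt} and the finiteness of $P$, almost every point of $D$ has only finitely many points at distance less than $s/2$. Thus, for almost every $\omega\in I$, the set $K=\{\omega_1\mid d(\omega,\omega_1)=0\}$ is finite and is at positive distance from its complement. Step 1 with $r=1/j$, $j$ large, gives a doubly stochastic matrix on $(K\cap\Omega)\times(K\cap\Omega')$. So these two sets have the same cardinality. Matching them in a Borel way gives the required bijection on $I$.

\smallskip\noindent
\emph{Step 3. The remaining part.}
We now assume that all separated sets are null, and we normalize $P$ so that $P(\Omega)=1$. Choose $C\geq1$ with $C^{-1}\leq\delta\leq C$ on $\{d\leq3\}$, and put $\|W\|=\int\sum_{\omega'}|W(\omega,\omega')|\,dP(\omega)$. For a kernel $W$, let $A_W$ be the set of $\omega$ whose row is a point mass. Consider the kernels supported in $\{d\leq r(1+P(A_W))\}$, and write $W\preceq W_1$ if
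\[
W_1=W\text{ on the rows in }A_W,\qquad\|W_1-W\|\leq6C^2P(A_{W_1}\setminus A_W).
\]
A chain has a cofinal sequence. This sequence converges in norm, and by \eqref{eq:mt} its limit is a kernel, which is an upper bound. So there is a maximal $W$. If $A_W$ is conull, then $W$ is the graph of the desired bijection.

Suppose that $A_W$ is not conull. Then there are a nonnull set $D\subset\Omega\setminus A_W$, a Borel injection $\phi:D\to\Omega'$, and a power $M\geq2$ of $2$ such that $W(\omega,\phi\omega)\geq1/M$ on $D$. Put $s=rP(D)/(2CM)$. By Lemma \ref{lem:cut}, we can divide $D$ into classes of $M$ points such that each class and its image under $\phi$ have diameter less than $s$. Let $A$ be a fundamental domain. Then $P(D)\leq CMP(A)$, so $2s\leq rP(A)$. We modify $W$ in four moves.
\begin{enumerate}
\item Subtract $1/M$ on the graph of $\phi$. The rows in $D$ and the columns in $\phi D$ now have sum $1-1/M$.
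\item For $a\in A$, delete the row $a$, and add $1/(M-1)$ times this row to each other row of its class. The row sums become $0$ on $A$ and $1$ elsewhere. The column sums do not change.
\item Do the same with the columns $\phi a$, $a\in A$.
\item Add $1$ on the graph of $\phi|_A$.
\end{enumerate}
The result $W_1$ is a kernel. The rows in $A_W$ are unchanged, since they vanish on the columns in $\phi D$. We have $A_{W_1}\supset A_W\sqcup A$, and the bound for $d$ on the support has grown by at most $2s\leq rP(A)$. By \eqref{eq:mt}, the four moves have norms at most $C$, $1+C$, $2C^2$ and $1$ times $P(A)$, respectively. Hence $W\preceq W_1$, which contradicts maximality. \qed

\section{Recurrence and hyperfiniteness}\label{sec:rec}

We first compute the scale of a recurrent action.

\begin{prop}\label{prop:scale}
If $\alpha$ is recurrent, then $\Sigma_n$ consists of all finite measures on $Y_n$ which vanish on $\Gamma$-invariant null sets.
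\end{prop}
\pf Let $\eta:\Omega\to X_n$ be a transversal of finite measure. We first perturb $\eta$ so that the conditional measures of $P_\eta$ over $Y_n$ become nonatomic. By Lemma \ref{lem:cut}(2), there are sets $\Omega=D_0\supset D_1\supset\cdots$ and two-to-one retractions $D_{i-1}\to D_i$ which move points by less than $2^{-i}$. Let $r_i:\Omega\to D_i$ be their composition. Let $a_i(\omega)$ be a label from $r_{i-1}\omega$ to $r_i\omega$, of length at most $2^{-i}$ and depending only on $r_{i-1}\omega$. Put $\hat\eta=(\lim_ia_i\cdots a_1)\eta$. Then $\hat\eta(\omega)\sim\hat\eta(\omega')$ whenever $r_i\omega=r_i\omega'$ for some $i$. This equivalence relation on $\Omega$ has infinite classes, fixes $\pi\hat\eta$, and preserves the finite measure $P_{\hat\eta}$ by Lemma \ref{lem:basic}(2). So the conditional measures of $P_{\hat\eta}$ are nonatomic.

Cut a transversal meeting all orbits into pieces of finite measure, and perturb them in this way. Call the results $\eta_j$. The images of the measures $d_r\gamma\times\tau(\eta_j)$ under $(\gamma,y)\mapsto\gamma y$ together generate the measure class of $Y_n$.

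Let $\nu$ be a probability measure vanishing on invariant null sets. Take independent random elements $y$ with law $\nu$, and $u\in\Gamma$ with an absolutely continuous law. Then the law of $uy$ is absolutely continuous. After enlarging the probability space we can therefore write $uy=u'y'$, where, conditionally on a random index $j$, the law of $y'$ is absolutely continuous with respect to $\tau(\eta_j)$. Since $y=u^{-1}u'y'$, we see that $\nu$ is the image under $(\gamma,y)\mapsto\gamma y$ of a sum $\sum_j\zeta_j$, where the second marginal of $\zeta_j$ is absolutely continuous with respect to $\tau(\eta_j)$.

Write $\chi(\gamma)^{-1}\zeta_j$ as a countable sum of measures whose second marginals are at most $\tau(\eta_j)$. By nonatomicity, each of these is the image of $P_{\eta_j}|_A$ under $(\epsilon,\pi\eta_j)$, for some Borel set $A$ and Borel map $\epsilon:A\to\Gamma$. By Lemma \ref{lem:basic}(2), the disjoint union of the transversals $\epsilon\eta_j|_A$ has type $\nu$. The argument applies equally to any multiple of $\nu$. \qed

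\begin{lem}\label{lem:regrec}
A regular action is recurrent.
\end{lem}
\pf Put $N=N_\alpha$. Here $\cC_x$ is a fixed countable set $\cC$, and $X_n=\tilde X\times\cC^n$. Suppose that $\xi:\Omega\to X_n$ has positive measure and is separated with constant $s$. We may assume that its coordinates $(k_1,\dots,k_n)$ are constant. Their stabilizer in $\Gamma$ is closed and of countable index, so it is open. Let $U$ be the set of elements of this stabilizer of length less than $s/2$. For $u,u'\in U$, we have $u\xi(\omega)\sim u'\xi(\omega')$ exactly when $\omega=\omega'$ and $u^{-1}u'\in N$. So, on the nonnull set $U\xi(\Omega)$, the classes are the fibres of a measurable map into the standard space $\Omega\times\Gamma/N$. Hence $\tilde T$ has a wandering set of positive measure. This is impossible, because $\tilde T$ is conservative \cite{Ma}. \qed

For a transversal $\xi:\Omega\to X_n$, let $x(\omega)\in\tilde X$ be the first entry of $\xi(\omega)$. Write $(\omega,\omega')\in\cS$ if $\gamma x(\omega)\sim x(\omega')$ for some $\gamma\in\Gamma$. This is a nonsingular countable equivalence relation. If $P_\xi\neq0$, then the saturation of $x(\Omega)$ under $\Gamma$ and $\sim$ is conull, by the ergodicity of $T$.

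\begin{lem}\label{lem:hyp}
If $\alpha$ satisfies {\rm(A)}, then $\cS$ is hyperfinite modulo null sets.
\end{lem}
\pf By Fubini's theorem, for almost every $x$ the group $H_x$ contains almost every element of $N$, and hence all of $N$. Let $\sigma:\Gamma/N\to\Gamma$ be a Borel section. Choose probability measures $\nu_i$ in the Haar class of $\Gamma/N$ with $\|\gamma\nu_i-\nu_i\|\to0$ for all $\gamma$. Let $r:\tilde X\to\Omega$ be a Borel map such that $x(r(y))$ lies in the saturation of $y$. On a $\sim$-invariant conull set $X'$, write $\sim$ as an increasing union of finite Borel relations. Let $q_j(y)$ be the image under $r$ of the uniform measure on the $j$-th class of $y$. Put
\[
p_{i,j}(\omega)=\int_{\Gamma/N}q_j\bigl(\sigma(h)^{-1}x(\omega)\bigr)\,d\nu_i(h).
\]
The set of $y$ such that $\sigma(h)^{-1}y\in X'$ for almost all $h$ is invariant and conull. So, for almost every $\omega$, this formula defines a probability measure on the $\cS$-class of $\omega$. If $x(\omega')\sim\gamma x(\omega)$, then $\sigma(h)^{-1}x(\omega')\sim\sigma(\gamma^{-1}h)^{-1}x(\omega)$. Hence
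\[
\limsup_{j\to\infty}\|p_{i,j}(\omega')-p_{i,j}(\omega)\|\leq\|\gamma^{-1}\nu_i-\nu_i\|.
\]
A diagonal sequence now satisfies Reiter's condition. Thus $\cS$ is amenable, and it is hyperfinite by \cite{CFW}. \qed

\section{Classification}\label{sec:class}

In this section $L_\alpha=L_\beta$, and we have passed to the quotient by this group. An \emph{equivalence} between $\alpha$ and $\beta$ is a Borel set $\cB\subset\tilde X\times\tilde X$ with two properties. First, after discarding invariant null sets, $\cB$ is the graph of a $\Gamma$-equivariant bijection from the classes for $\alpha$ to the classes for $\beta$. Second, every partial Borel bijection with graph in $\cB$ preserves $m$.

An equivalence joins the two relations into one measure preserving relation on $\tilde X\sqcup\tilde X$, each class of which meets both copies. The groups $H_x$ and the spaces $Y_n$ can be computed on either copy. By Lemma \ref{lem:basic}(2), a transversal can be moved from one copy to the other without changing its type or its pseudometric. So an equivalence induces an isomorphism $\Inv(\alpha)\to\Inv(\beta)$, and it preserves recurrence.

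\begin{lem}\label{lem:equiv}
If $\theta\in N[T]$ and $\theta\alpha_g\theta^{-1}\in[T]\beta_g$ for all $g$, then there is an equivalence which contains almost all of the graph of $\tilde\theta$. Conversely, if there is an equivalence inducing the identity on $Y$, then $\alpha$ and $\beta$ are strongly cocycle conjugate.
\end{lem}
\pf For the first claim, regularize the relation on $\tilde X\sqcup\tilde X$ generated by the two given relations and $\tilde\theta$, as in \S\ref{subsec:full}.

For the converse, let $\cB_0$ be the projection of $\cB$ to $X\times X$. It is the graph of a bijection of the set of $T$-orbits which intertwines $\alpha$ and $\beta$. No $F_t$ with $t\neq0$ fixes a class. Hence a partial Borel bijection $\psi$ with graph in $\cB_0$ has a unique lift $(x,u)\mapsto(\psi x,u+s(x))$ with graph in $\cB$. This lift preserves $m$. So $\psi$ is nonsingular, and the lift is $\tilde\psi$.

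By exhaustion, we can choose $\psi$ so that its domain or its range is conull. In type II$_1$ we have $\pi(x,u)=u$, so $s=0$. Thus $\psi$ preserves $\mu$, and both sets are conull. In the other types both sets are $T$-infinite, so we can make them conull by composing $\psi$ with partial transformations which move points inside their orbits. We obtain $\theta\in N[T]$ with graph in $\cB_0$. Then $\theta\alpha_g\theta^{-1}\in[T]\beta_g$ and $\md(\theta)=\id$. \qed

Now suppose that an isomorphism $\Phi:\Inv(\alpha)\to\Inv(\beta)$ is given, and use it to identify the two invariants. Objects belonging to $\beta$ carry a prime.

\begin{lem}\label{lem:copy}
Let $\xi,\eta$ be transversals for $\alpha$, and $\xi',\eta'$ transversals for $\beta$, with finite types $\tau(\xi)=\tau(\xi')$ and $\tau(\eta)=\tau(\eta')$. If $\eta$ is an $r$-perturbation of $\xi$, then $\eta'$ is a $5r$-perturbation of $\xi'$.
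\end{lem}
\pf Write $\eta\sim\epsilon\xi$ with $|\epsilon|\leq r$. Choose countably valued Borel maps $b_j$ with $b_0=1$ and $|\epsilon b_j^{-1}|\leq2^{-j}r$. Starting from $\xi_0'=\xi'$, we construct $\xi'_j=a_j\xi'_{j-1}$ such that
\[
|a_j|\leq4\cdot2^{-j}r,\qquad\tau(\xi_j')=\tau(b_j\xi).
\]
Let $\Omega_\gamma=\{b_jb_{j-1}^{-1}=\gamma\}$. This set is nonempty for only countably many $\gamma$, all of length at most $3\cdot2^{-j}r$. Since the scales agree, there is a transversal $\zeta_\gamma$ for $\beta$ with the type of $b_{j-1}\xi|_{\Omega_\gamma}$. By Theorem \ref{thm:comp}, $\bigsqcup_\gamma\zeta_\gamma$ is a $2^{-j}r$-perturbation of $\xi'_{j-1}$. Hence $\bigsqcup_\gamma\gamma\zeta_\gamma$ is a $4\cdot2^{-j}r$-perturbation of $\xi'_{j-1}$, and its type is $\tau(b_j\xi)$. This defines $a_j$.

The products $a_j\cdots a_1$ converge uniformly to a map $\epsilon'$ with $|\epsilon'|\leq4r$. By Lemma \ref{lem:basic}(4), $\tau(\epsilon'\xi')=\tau(\epsilon\xi)=\tau(\eta')$. Apply Theorem \ref{thm:comp} once more. \qed

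\begin{thm}\label{thm:inter}
If $\alpha$ and $\beta$ satisfy {\rm(A)}, then there is an equivalence which induces $\Phi_0$ on $Y$.
\end{thm}
\pf Choose transversals $\xi_*:\Omega\to X_1$ for $\alpha$ and $\xi'_*:\Omega'\to X_1'$ for $\beta$ of the same finite nonzero type. All partitions and identities below hold modulo null sets. At the end we remove the saturations of these countably many null sets.

\smallskip\noindent
\emph{Step 1. The data.}
We shall construct a diagram with countable vertex sets $V_0=\{*\},V_1,V_2,\dots$. Each vertex $w\in V_{i+1}$ receives a finite nonzero number of edges $e:v\to w$ from $V_i$. A vertex $v$ carries an integer $l_v\geq1$. An edge $e:v\to w$ carries an element $g_e\in\Gamma$ and a selection map $p_e:X_{l_w}\to X_{l_v}$. For a path $c=e_1\cdots e_i$, put $g_c=g_{e_1}\cdots g_{e_i}$, and define $p_c$ in the same way.

For $\alpha$ we shall construct transversals $\xi_v:B_v\to X_{l_v}$ of finite measure, with $B_*=\Omega$, Borel injections $\phi_e:B_w\to B_v$, and Borel maps $\epsilon_v:B_v\to\Gamma$, such that the following hold.
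\begin{itemize}
\item[(1)] The images of the $\phi_e$, for the edges $e$ leaving $v$, partition $B_v$. For $e:v\to w$ and $b\in B_w$, we have $g_ep_e\xi_w(b)\sim\epsilon_v(\phi_eb)\,\xi_v(\phi_eb)$.
\item[(2)] $|g_c\epsilon_vg_c^{-1}|\leq2^{-i}$ for every path $c$ from $*$ to $v\in V_i$.
\end{itemize}
For $\beta$ we shall construct primed objects satisfying (1) and (2), with the \emph{same} diagram, $g_e$ and $p_e$. We require:
\begin{itemize}
\item[(3)] $\tau(\xi_v)=\tau(\xi'_v)$ for all $v$.
\end{itemize}

For a path $c$ from $*$ to $v\in V_i$, put $\phi_c=\phi_{e_1}\cdots\phi_{e_i}$ and $\Omega_c=\phi_cB_v$. For fixed $i$ these sets partition $\Omega$. Define
\[
\xi^i(\phi_cb)=g_c\xi_v(b),\qquad a_i(\phi_cb)=g_c\epsilon_v(b)g_c^{-1},\qquad u_i=a_{i-1}\cdots a_0 .
\]
By (1) and (2),
\begin{equation}\label{eq:step}
p_e\xi^{i+1}\sim a_i\xi^i\ \text{ on }\Omega_{ce},\qquad|a_i|\leq2^{-i}.
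\end{equation}
In particular, the first entry of $\xi^i(\omega)$ is equivalent to $u_i(\omega)x(\omega)$, where $x(\omega)$ is the first entry of $\xi_*(\omega)$. Let $\cT_i\subset\cS$ be the finite equivalence relation on $\Omega$ which identifies $\phi_cb$ with $\phi_{c_1}b$, for paths $c,c_1$ from $*$ to the same vertex of $V_i$. These relations increase with $i$.

Fix a separable metric generating the Borel structure of $\Omega$, a group $\{S_j\}$ generating $\cS$, and Borel maps $k^j$ such that $\cC_{x(\omega)}=\{k^j(\omega)\mid j\geq1\}$. For odd $i$ we require:
\begin{itemize}
\item[(4)] Each $\Omega_c$, for $c$ of length $i$, has diameter at most $2^{-i}$.
\item[(5)] $P_{\xi_*}\{\omega\mid(\omega,S_j\omega)\notin\cT_i\text{ for some }j\leq i\}<2^{-i}$.
\item[(6)] The sets $u_ik^ju_i^{-1}$, $j\leq i$, occur among the coordinates of $\xi^i$.
\end{itemize}
For even $i>0$ we require the corresponding conditions for $\beta$.

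\smallskip\noindent
\emph{Step 2. The induction.}
Suppose that the diagram has been constructed up to $V_i$. By symmetry, assume that $i+1$ is odd. Only finitely many paths $c$ lead from $*$ to a given $v\in V_i$. So we can choose $r_v>0$ such that $|\gamma|\leq5r_v$ implies $|g_c\gamma g_c^{-1}|\leq2^{-i}$ for all of them.

For $b\in B:=\bigsqcup_{v\in V_i}B_v$, let $x(b)$ denote the first entry of $\xi_v(b)$. We may regard $B$ as a fundamental domain of $\cT_i$. By Lemma \ref{lem:hyp}, the relation $\cS$ on $B$ is hyperfinite. Hence it has a finite Borel subrelation $\mathcal F$ such that the relation generated by $\mathcal F$ and $\cT_i$ satisfies (5) at stage $i+1$. Partition a fundamental domain of $\mathcal F$ into countably many sets $B_w$, over each of which the $\mathcal F$-classes are enumerated by finitely many Borel injections $\phi_e:B_w\to B_v$. This defines $V_{i+1}$ and the edges.

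Choose $\gamma_e(b)\in\Gamma$ with $\gamma_e(b)x(b)\sim x(\phi_eb)$. After subdividing the $B_w$, there are constants $g_e$ with $|g_e\gamma_e(b)^{-1}|\leq r_v$. Put $\epsilon_v(\phi_eb)=g_e\gamma_e(b)^{-1}$. Let $\xi_w(b)$ have first entry $x(b)$, and let its coordinates list the coordinates of all the points $\gamma_e(b)^{-1}\xi_v(\phi_eb)$. Let $p_e$ select those which belong to $e$. Then (1) and (2) hold, and $u_{i+1}$ is now defined.

To obtain (6), append to $\xi_w(b)$ the finitely many sets
\[
g_c^{-1}\,\bigl(u_{i+1}k^ju_{i+1}^{-1}\bigr)(\phi_cb)\,g_c\in\cC_{x(b)},\qquad j\leq i+1,
\]
where $c$ runs over the paths from $*$ to $w$. Subdivide once more, so that (4) holds and each $P_{\xi_w}$ is finite. Discard the null pieces.

We now turn to $\beta$. Since the scales agree, we can choose transversals $\xi'_w:B_w'\to X'_{l_w}$ satisfying (3). By Lemma \ref{lem:basic}(3), for each $v\in V_i$ the transversals
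\[
\bigsqcup_{e:v\to w}g_ep_e\xi_w\qquad\text{and}\qquad\bigsqcup_{e:v\to w}g_ep_e\xi'_w
\]
have the same type. The first is an $r_v$-perturbation of $\xi_v$. By Lemma \ref{lem:copy}, the second is a $5r_v$-perturbation of $\xi'_v$. This provides $\phi'_e$ and $\epsilon'_v$ satisfying (1) and (2), and completes the induction.

\smallskip\noindent
\emph{Step 3. The limit.}
Put $t_i=\lim_ja_j\cdots a_i$, so that $|t_i|\leq2^{1-i}$. For a path $c$ of length $i$ starting at $*$, let $\eta_c=t_i\xi^i|_{\Omega_c}$. We write $\eta_*$ when $c$ is empty. By \eqref{eq:step}, $p_{c_1}\eta_{cc_1}\sim\eta_c$ on $\Omega_{cc_1}$ for every continuation $c_1$ of $c$. For $j\geq i$, the transversal $t_j^{-1}\eta_c$ is therefore equivalent to $\bigsqcup g_{cc_1}p_{c_1}\xi_w$, where $c_1$ runs over the continuations ending at vertices $w\in V_j$. By (3), it has the same type as its counterpart for $\beta$. Letting $j\to\infty$ and using Lemma \ref{lem:basic}(4), we get $\tau(\eta_c)=\tau(\eta'_c)$. By Lemma \ref{lem:basic}(3), also
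\begin{equation}\label{eq:types}
\tau(\eta_c|_{\Omega_{cc_1}})=\tau(\eta'_c|_{\Omega'_{cc_1}})\quad\text{for all }c,c_1 .
\end{equation}

Each point of $\Omega$ or $\Omega'$ determines an infinite path, and by (4) the path determines the point. By \eqref{eq:types}, the joint distribution of this path and $\pi\eta_c$ under $P_{\eta_c}$ is the same for $\alpha$ and for $\beta$. Hence matching paths gives an isomorphism $\vartheta:(\Omega,P_{\eta_*})\to(\Omega',P_{\eta'_*})$ such that
\begin{equation}\label{eq:match}
\pi\eta'_c(\vartheta\omega)=\pi\eta_c(\omega)\quad\text{for almost all }\omega\in\Omega_c .
\end{equation}

Let $y(\omega)=t_0(\omega)x(\omega)$ be the first entry of $\eta_*(\omega)$, and let $y'(\omega)$ be the first entry of $\eta'_*(\vartheta\omega)$. Since $t_iu_i=t_0$, condition (6) shows that every element of $\cC_{y(\omega)}$ occurs as a coordinate of some $\eta_c(\omega)$. The same holds for $\beta$. By \eqref{eq:match}, $\cC_{y(\omega)}=\cC'_{y'(\omega)}$, and so
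\begin{equation}\label{eq:H}
H_{y(\omega)}=H'_{y'(\omega)} .
\end{equation}

Two points are $\cT_i$-equivalent exactly when their paths agree from $V_i$ onwards. So $\vartheta$ carries $\cT_i$ to $\cT'_i$, and by (5) it carries $\cS$ to $\cS'$. Let $\omega=\phi_cb$ and $\omega_1=\phi_{c_1}b$ be $\cT_i$-equivalent, and put $g=g_{c_1}g_c^{-1}$. By definition, $\xi^i(\omega_1)=g\xi^i(\omega)$ and $a_j(\omega_1)=ga_j(\omega)g^{-1}$ for all $j\geq i$. Hence $\eta_{c_1}(\omega_1)=g\eta_c(\omega)$. The same computation, with the same $g$, applies to $\beta$. Thus
\begin{equation}\label{eq:label}
y(\omega_1)\sim gy(\omega),\qquad y'(\omega_1)\sim gy'(\omega).
\end{equation}

\smallskip\noindent
\emph{Step 4. The equivalence.}
Put
\[
\cB=\{(x,x')\mid x\sim\gamma y(\omega)\text{ and }x'\sim\gamma y'(\omega)\text{ for some }\gamma\in\Gamma,\ \omega\in\Omega\}.
\]
Suppose $\gamma y(\omega)\sim\gamma_1y(\omega_1)$. Then $(\omega,\omega_1)\in\cS$, so \eqref{eq:label} holds for some $g$, and $\gamma^{-1}\gamma_1g\in H_{y(\omega)}$. By \eqref{eq:H} and \eqref{eq:label}, $\gamma y'(\omega)\sim\gamma_1y'(\omega_1)$. The converse is symmetric. So $\cB$ is the graph of an equivariant bijection between the classes of two invariant conull sets.

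By \eqref{eq:P}, a $\sim$-invariant set $A$ is null if and only if $\{(\gamma,\omega)\mid\gamma y(\omega)\in A\}$ is null. Thus $\cB$ preserves null sets. It therefore transports the measure $m$ on the side of $\beta$ to a $\sim$-invariant measure $fm$ on the side of $\alpha$. The function $f$ is invariant under $\sim$ and $\Gamma$, so it is constant. Apply Lemma \ref{lem:basic}(2) to the joined relation on $\tilde X\sqcup\tilde X$, with the measure $fm\sqcup m$. The transversals $\eta_*$ and $\eta'_*\circ\vartheta$ are pointwise equivalent there, so $f\,\vartheta_*P_{\eta_*}=P_{\eta'_*}$. Hence $f=1$, and $\cB$ is an equivalence. By \eqref{eq:match}, it induces $\Phi_0$ on $Y$. \qed

\noindent
\textbf{Proof of Theorem \ref{thm:main}.} The condition is necessary by Lemma \ref{lem:equiv} and the remarks preceding it. It is sufficient by Theorem \ref{thm:inter} and Lemma \ref{lem:equiv}. The last assertion follows from Proposition \ref{prop:scale}. \qed

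\noindent
\textbf{Proof of Corollary \ref{cor:main}.} (1) Necessity follows from Lemma \ref{lem:equiv}. For sufficiency, conjugate $\alpha$ by an element of $N[T]$ with module $\Phi_0$, and apply Theorem \ref{thm:main}.

(2) Let $\eta$ be a transversal for $\alpha$ meeting every orbit of $X_n$. Then $\eta\times\id$ meets every orbit for $\alpha\times\id$, and its measure is the product of $P_\eta$ with the odometer measure. A separated subset of it meets each $T_0$-orbit at most once, so it is null. By Lemma \ref{lem:cut}(1), every separated transversal for $\alpha\times\id$ is null. Thus $\alpha\times\id$ is recurrent. It has the same groups $H_x$ and spaces $Y_n$ as $\alpha$. The claim now follows from Theorem \ref{thm:main} and the invariance of recurrence. \qed

\section{Models and nonamenable groups}\label{sec:nonamen}

Let $N$ and $\rho$ be as in Theorem \ref{thm:regular}, and put $Q=G/N$. We first construct an ergodic hyperfinite relation $\cR^0$ on a space $X^0$, and an action of $Q$ normalizing it, with the following properties.
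\begin{itemize}
\item The associated flow is $Y$, the module is $\rho$, and $\cR^0$ is of type II$_1$ exactly when $T$ is.
\item There are a hyperfinite relation $\cR^1$ on a space $X^1$ and a $Q$-invariant factor map $q:X^0\to X^1$ which maps each class bijectively onto a class.
\item $\cR^0$ is generated by a countable group $D$ which commutes with $Q$.
\end{itemize}
In type II$_1$ take $X^0=X^1=X$, with the trivial action. In the other types we use a skew product. Such functorial models go back to Sutherland and Takesaki \cite{ST}.

Let $\tilde Y=Y\times\R$ be the Maharam extension of the action of $Q\times\R$ on $Y$. The lifts $\tilde\rho_g$ and $\tilde F_a$ preserve its measure, and the translation $U_b$ of the second variable multiplies it by $e^b$. Let $\cR^1$ be the product of two hyperfinite relations of type III$_1$ and the transitive relation on $\mathbb N$. Denote the Radon--Nikodym cocycles of the first two factors by $e^{a}$ and $e^{-b}$. The skew product of $\cR^1$ by the cocycle $(a,b)$ is ergodic, since it is a product of ergodic relations.

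Put $X^0=\tilde Y\times X^1$, and let $\cR^0$ be the extension of $\cR^1$ by the cocycle $\tilde F_aU_b$. Its Radon--Nikodym cocycle is $e^a$. So its Maharam extension acts on $\tilde Y\times\R$ by $(w,u)\mapsto(\tilde F_aU_bw,u-a)$. By the ergodicity of $(a,b)$, the invariant functions are exactly the functions on $\tilde Y\times\R$ which are invariant under this action of $\R^2$. These are the functions of $F_uy$, where $y$ is the image of $w$ in $Y$. Hence the associated flow is $Y$, and the action $\tilde\rho\times\id$ has module $\rho$. For $D$ take the lift of a group generating $\cR^1$.

Now let $\Lambda$ be a nontrivial countable torsion free abelian group. Let $Q\times\Lambda$ act on the Gaussian space $Z$ of the infinite multiple of its real regular representation. This action is essentially free \cite[Proposition 1.2]{AEG}, and $\Lambda$ is mixing. By Fell's absorption principle, the representations of $Q$ on $L^2(Z)\ominus\mathbb C$ and $L^2(Z\times Z)\ominus\mathbb C$ embed into $L^2(Q)\otimes\ell^2$.

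The orbit relation of $D\times\Lambda$ on $X^0\times Z$ is ergodic and hyperfinite, with associated flow $Y$. By the theorems of Dye and Krieger \cite{Kr}, and by \cite{Ha}, it is isomorphic to the orbit relation of $T$ by a map inducing the identity on $Y$. The diagonal action of $Q$ commutes with $D\times\Lambda$. It defines an action $\alpha^\Lambda$ of $G$ into $N[T]$. Since $Q\times\Lambda$ acts freely on $Z$, we have $\alpha^\Lambda\in\mathcal A$.

Fix a probability measure in the class of $X^0$, and let $\PP$ denote its product with copies of the Gaussian measure.

\begin{lem}\label{lem:gap}
Assume that $Q$ is not amenable, and let $\hat Z$ be $Z$ or $Z\times Z$. Let $f_j$ be Borel maps from $X^0\times\hat Z$ to standard Borel spaces such that $\PP(f_j\circ s\neq f_j)\to0$ for each $s\in D\times Q$. Then $\PP(f_j(x,z)\neq f_j(x,z_1))\to0$, where $z,z_1\in\hat Z$ are independent.
\end{lem}
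\pf Assign random signs to the pieces of a fine finite partition of the range of $f_j$. Some choice of signs retains at least one third of $\PP(f_j(x,z)\neq f_j(x,z_1))$. So we may assume that $f_j$ takes the values $\pm1$. Put
\[
v_j(x)=f_j(x,\cdot)-\int f_j(x,z)\,dz\in L^2(Q)\otimes\ell^2 .
\]
Then $v_j(sx)-v_j(x)\to0$ and $v_j(gx)-gv_j(x)\to0$ in measure, for $s\in D$ and $g\in Q$. Let $h\in L^\infty(Q)$. The weak$^*$ limit of the functions $\langle hv_j(x),v_j(x)\rangle$ along a free ultrafilter is $D$-invariant, so it is a constant $E(h)$. The functional $E$ is positive and left invariant. As $Q$ is not amenable, $E(1)=0$. This holds for every ultrafilter, so $\int\|v_j(x)\|^2dx\to0$. \qed

\begin{prop}\label{prop:rigid}
Assume that $Q$ is not amenable. If $\alpha^\Lambda$ and $\alpha^{\Lambda'}$ are cocycle conjugate, then $\Lambda\cong\Lambda'$.
\end{prop}
\pf Let $\theta=(x',z'):X^0\times Z\to X^0\times Z'$ implement the cocycle conjugacy.

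\smallskip\noindent
\emph{Step 1. The $\cR^0$-class of $x'(x,z)$ depends only on $x$.}
We use an argument of Jones and Schmidt \cite{JS}. Write $\cR^1$ as an increasing union of finite relations $\mathcal F_j$, and let $f_j$ be the $\mathcal F_j$-class of $q\circ x'$. Since $q$ is $Q$-invariant, Lemma \ref{lem:gap} applies. It shows that $qx'(x,z)$ is almost surely $\cR^1$-equivalent to a point $\bar q(x)$ which does not depend on $z$. Let $\bar x(x,z)$ be the unique point above $\bar q(x)$ in the class of $x'(x,z)$. This map is $\Lambda$-invariant, so it depends only on $x$.

The same argument for $\theta^{-1}$ shows that $\bar x$ is countable-to-one on a conull set. Hence $X^0\times Z$ splits into countably many pieces, on each of which $x'$ is an injective function of $x$. By the uniqueness of disintegration, the map $z'(x,\cdot)$ is nonsingular for almost every $x$. Moreover, on a conull set,
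\begin{equation}\label{eq:inj}
z'(x,z_1)\in\Lambda'z'(x,z)\ \Longrightarrow\ z_1\in\Lambda z .
\end{equation}

\smallskip\noindent
\emph{Step 2. Untwisting the cocycle.}
This step follows Popa \cite{Po}. For $s\in D\times Q\times\Lambda$ with $Q$-component $g$, define $\ell(s,x,z)\in\Lambda'$ by $z'(s(x,z))=\ell(s,x,z)\,g\,z'(x,z)$. Then $\ell$ is a cocycle, which we write additively. The group $O(2)$ acts continuously on $Z\times Z$, preserving the measure and commuting with $Q\times\Lambda$. Let $z^t$ be the first coordinate of the rotation of $(z,z_1)$ by the angle $t$, and put
\[
f_{s,t}(x,z,z_1)=\ell(s,x,z^t)-\ell(s,x,z).
\]
For fixed $s$, we have $\PP(f_{s,t}\neq0)\to0$ as $t\to0$. For $s\in D\times Q$ and $\lambda\in\Lambda$, the cocycle identity gives
\[
f_{\lambda,t}\circ s-f_{\lambda,t}=f_{s,t}\circ\lambda-f_{s,t}.
\]
Since $\lambda$ preserves $\PP$, Lemma \ref{lem:gap} applies to $f_{\lambda_j,t_j}$ whenever $t_j\to0$, for arbitrary $\lambda_j$. So two independent samples of $f_{\lambda_j,t_j}(x,\cdot)$ agree with probability tending to $1$. The reflection which exchanges $z$ and $z^t$ changes the sign of $f_{\lambda,t}$. Hence the two samples are also opposite with probability tending to $1$. As $\Lambda'$ is torsion free, we conclude that $\sup_\lambda\PP(f_{\lambda,t}\neq0)\to0$ as $t\to0$.

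Fix $t=\pi/(2k)$, with $k\in\mathbb N$, such that this supremum is at most $1/2$. The cocycle $f_{\lambda,t}$ defines a unitary representation of $\Lambda$ on $L^2(X^0\times Z\times Z;\ell^2(\Lambda'))$. The constant vector given by the point mass at $0$ has inner product at least $1/2$ with all its translates. So the closed convex hull of its orbit contains a nonzero invariant vector $v$. By ergodicity, the support of $v$ has the form $X^*\times Z\times Z$. Order the group $\Lambda'$. At each point of the support, take the least element of $\Lambda'$ at which $|v|$ is maximal. This exhibits $f_{\lambda,t}$ as a coboundary over $X^*$.

Fix a typical $x\in X^*$, and put $c(\lambda,z)=\ell(\lambda,x,z)$. Composing $k$ rotations, we find a function $b$ on $Z\times Z$ with
\[
c(\lambda,z)-c(\lambda,z_1)=b(\lambda z,\lambda z_1)-b(z,z_1).
\]
The function $b(z,z_1)+b(z_1,z_2)-b(z,z_2)$ is $\Lambda$-invariant, so it is constant by mixing. Put $b_0=b(\cdot,z_2)$ for a typical $z_2$. Then $\kappa(\lambda):=c(\lambda,z)-b_0(\lambda z)+b_0(z)$ does not depend on $z$, and $\kappa:\Lambda\to\Lambda'$ is a homomorphism.

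\smallskip\noindent
\emph{Step 3. The homomorphism $\kappa$ is bijective.}
The map $\zeta(z)=(-b_0(z))\cdot z'(x,z)$ is nonsingular, and $\zeta(\lambda z)=\kappa(\lambda)\zeta(z)$. A nontrivial kernel of $\kappa$ would be infinite, hence ergodic, and $\zeta$ would be constant. So $\kappa$ is injective. The image of the Gaussian measure under $\zeta$ is absolutely continuous and invariant under the ergodic group $\kappa(\Lambda)$. Thus it is the Gaussian measure of $Z'$. Given $\lambda'\in\Lambda'$, there are therefore typical points $z,z_1$ with $\zeta(z_1)=\lambda'\zeta(z)$. By \eqref{eq:inj}, $z_1=\lambda z$ for some $\lambda\in\Lambda$. By freeness, $\lambda'=\kappa(\lambda)$. \qed

\noindent
\textbf{Proof of Theorem \ref{thm:regular}.} The set $\mathcal A$ contains the actions $\alpha^\Lambda$, and it is closed under strong cocycle conjugacy by Lemma \ref{lem:equiv}. Part (2) follows from Proposition \ref{prop:rigid}.

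For (1), let $\alpha\in\mathcal A$. Then $\alpha$ satisfies (A), and $L_\alpha$ is the identity component of $N$. We have $Y_n=Y\times\cC^n$, where $\cC$ is the set of nonempty compact open subsets of $N/L_\alpha$. The action of $\Gamma$, the coordinates and the selection maps depend only on $N$ and $\rho$. By Lemma \ref{lem:regrec}, $\alpha$ is recurrent. Hence any two elements of $\mathcal A$ are strongly cocycle conjugate by Theorem \ref{thm:main}. \qed

\end{document}
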